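# Almost Kähler metrics with J-invariant Ricci tensor: dimension four without homogeneity, and unimodular groups in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino proved that a left-invariant, strictly almost Kähler structure with $J$-invariant Ricci tensor on a simply connected four-dimensional Lie group is homothetic to Kowalski's 3-symmetric space. We show that locally no group is needed: it suffices that the two functions $|\nabla\Omega|$ and $|\nabla^*\nabla\Omega|$ be constant. In particular, the classification holds for all curvature homogeneous metrics. We also classify left-invariant almost Kähler structures with $J$-invariant Ricci tensor on unimodular Lie groups of arbitrary dimension.

## 1. Introduction

An almost Hermitian manifold $(M,g,J)$ is *almost Kähler* if $\Omega=g(J\cdot,\cdot)$ is closed, and *strictly* almost Kähler if in addition it is not Kähler. We call it *critical* if
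$$\operatorname{Ric}(J\cdot,J\cdot)=\operatorname{Ric}.$$
This is the Euler–Lagrange equation of the total scalar curvature among metrics compatible with $\Omega$ [BI]. All manifolds are connected.

In dimension four we normalize $|\Omega|^2=2$ and write $s$ for the scalar curvature. The Weitzenböck formula gives
$$\nabla^*\nabla\Omega=2W^+(\Omega)-\tfrac s3\Omega,\qquad |\nabla\Omega|^2=2\langle W^+(\Omega),\Omega\rangle-\tfrac{2s}3. \tag{1}$$
Let $W_2^+$ be the component of $W^+(\Omega)$ orthogonal to $\Omega$. It encodes the skew-symmetric part of the $*$-Ricci tensor, and
$$|\nabla^*\nabla\Omega|^2=\tfrac12|\nabla\Omega|^4+4|W_2^+|^2 .$$
Let $\mathcal K=(SL_2(\mathbb R)\ltimes\mathbb R^2)/SO(2)$ be Kowalski's proper 3-symmetric space. It is a homogeneous, critical, strictly almost Kähler manifold, and it is not Einstein [Ko, AAD1].

### Previously known results

In dimension four:

* Fino [F] proved that every simply connected Lie group with a left-invariant, critical, strictly almost Kähler structure is homothetic to $\mathcal K$, and determined its Lie algebra.
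* Apostolov, Armstrong and Drăghici proved that a critical, strictly almost Kähler manifold with $W_2^+=0$ and $|\nabla\Omega|$ constant is locally homothetic to $\mathcal K$ [AAD1, Theorem 1 and Corollary 1]. In [AAD2] they classified locally all critical structures with $W_2^+=0$.
* An Einstein almost Kähler manifold is Kähler if it is $*$-Einstein (Oguro and Sekigawa [OS]), or if it is compact and $|\nabla\Omega|$ is constant (Armstrong [Ar]).

For Lie groups of arbitrary dimension:

* Unimodular Kähler Lie groups are flat [H, LM].
* Lauret [L] proved that a non-abelian nilpotent group has no left-invariant critical structure.
* Lauret and Will [LW] described the almost Kähler groups with a codimension-one abelian normal subgroup and computed their Ricci tensors.

### New results

**Theorem A.** *Let $(M^4,g,J)$ be a critical almost Kähler manifold on which $|\nabla\Omega|$ and $|W_2^+|$ are constant (equivalently, $|\nabla\Omega|$ and $|\nabla^*\nabla\Omega|$ are constant). Then either $M$ is Kähler or, after a constant rescaling, it is locally isomorphic to $\mathcal K$ as an almost Hermitian manifold.*

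No symmetry, completeness or compactness is assumed. The theorem contains both Fino's theorem and the quoted theorem of [AAD1]. The new point is that $|W_2^+|$ cannot be a nonzero constant.

A metric is *curvature homogeneous* if any two tangent spaces are related by a linear isometry preserving the curvature tensor. This is strictly weaker than local homogeneity.

**Corollary B.** *The conclusion of Theorem A holds for every critical almost Kähler four-manifold whose metric is curvature homogeneous. No homogeneity of $J$ is assumed.*

For the second theorem, let $\ell_1,\dots,\ell_l$ be nonzero complex linear forms on $\mathbb C^k$, and put $h_j=\operatorname{Re}\ell_j$. Let $M(\ell)$ be $\mathbb C^k\times\mathbb R^{2l}$ with the almost Kähler structure
$$g=|dz|^2+\sum_{j=1}^l\left(e^{2h_j(z)}dx_j^2+e^{-2h_j(z)}dy_j^2\right),\qquad \Omega=\Omega_{\mathbb C^k}+\sum_{j=1}^l dx_j\wedge dy_j .$$

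**Theorem C.** *Let $G$ be a simply connected unimodular Lie group of any dimension, with a left-invariant almost Kähler structure. Put $V=[\mathfrak g,\mathfrak g]$ and $\mathfrak b=V^\perp$. The structure is critical if and only if:*

1. *$V$ and $\mathfrak b$ are $J$-invariant abelian subalgebras;*
2. *$\operatorname{ad}z|_V$ is a normal operator for every $z\in\mathfrak b$;*
3. *its symmetric part $S(z)$ satisfies $\operatorname{tr}S(Jz)^2=\operatorname{tr}S(z)^2$.*

*The almost Kähler manifolds so obtained are exactly the $M(\ell)$ with*
$$\ell_1^2+\dots+\ell_l^2=0 .$$
*Two of them are isomorphic if and only if their data agree up to $U(k)$, permutations and signs. The manifold $M(\ell)$ is Kähler if and only if $l=0$.*

A strictly almost Kähler example needs $l\ge2$ and $k\geq1$. So there is none in dimension four, as Fino observed. In dimension six we must have $\ell_2=\pm i\ell_1$, so there is exactly one up to homothety, with metric $\mathrm{Sol}^3\times\mathrm{Sol}^3$. In each even dimension $\geq 8$ there are uncountably many: take $l=3$ and $\ell_j=c_jz_1$ with $\sum c_j^2=0$.

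Groups with lattices are unimodular. Hence Theorem C describes all invariant critical structures on compact quotients $\Gamma\backslash G$ with $\Gamma$ discrete.

The examples of [AAD1] with $W_2^+=0$ show that constancy of $|W_2^+|$ alone does not suffice in Theorem A. I do not know whether constancy of $|\nabla\Omega|$ alone suffices. Fino's group shows that unimodularity is needed in Theorem C.

## 2. Structure equations in dimension four

We begin with the standard description of the curvature of $\Lambda^+$, as in [AAD1, §2], written in a complex coframe.

Let $a=e^1+ie^2$ and $b=e^3+ie^4$ be $(1,0)$-forms, where $(e^i)$ is a local orthonormal coframe. We usually omit the wedge sign between $a,\bar a,b,\bar b$. Thus $\Omega=\frac i2(a\bar a+b\bar b)$. Put $\Phi=ab$. The Levi-Civita connection has the form
$$\nabla a=-i\alpha\otimes a+\bar\gamma\otimes b+\eta\otimes\bar b,\qquad \nabla b=-\gamma\otimes a-i\beta\otimes b-\eta\otimes\bar a, \tag{2}$$
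with real 1-forms $\alpha,\beta$ and complex 1-forms $\gamma,\eta$. Hence
$$\nabla\Omega=i\bar\eta\otimes\Phi-i\eta\otimes\bar\Phi,\qquad \nabla\Phi=-i(\alpha+\beta)\otimes\Phi+2i\eta\otimes\Omega . \tag{3}$$
In particular, $d\Omega=0$ if and only if $\eta$ has type $(0,1)$.

Differentiating (3) gives
$$d^\nabla\nabla\Omega=i\bar\Theta\otimes\Phi-i\Theta\otimes\bar\Phi,\qquad \Theta=d\eta+i(\alpha+\beta)\wedge\eta .$$
By the Ricci identity, $\Theta$ is a universal nonzero multiple of $\mathcal R(\Phi)$, where $\mathcal R$ is the curvature operator.

The block $\Lambda^+\to\Lambda^-$ of $\mathcal R$ is the trace-free Ricci tensor. Under $S^2_0\cong\Lambda^+\otimes\Lambda^-$, the $J$-invariant tensors correspond to $\Omega\otimes\Lambda^-$. So the structure is critical if and only if $\Theta$ is self-dual, that is,
$$\Theta^{1,1}=\bar\mu\,(a\bar a+b\bar b) \tag{4}$$
for some function $\mu$. In that case $|\mu|$ is a universal nonzero multiple of $|W_2^+|$.

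*Assume from now on that the structure is critical and that $|\nabla\Omega|$ is a nonzero constant.* The tensor $\eta\otimes\bar\Phi$ is then a section of $\Lambda^{0,1}\otimes\Lambda^{0,2}$ of constant nonzero length. After rescaling $g$, we can choose the coframe so that $\eta=\bar a$. Call such a coframe *adapted*. It is unique up to
$$(a,b)\mapsto(e^{it}a,\ e^{-2it}b). \tag{5}$$

In an adapted coframe, (2) gives
$$\Theta=i(2\alpha+\beta)\wedge\bar a+\gamma\wedge\bar b+ab .$$
So (4) says that, for some functions $p$ and $q$,
$$i(2\alpha+\beta)=\bar\mu a-\mu\bar a,\qquad \gamma=\bar\mu b+p\bar a+q\bar b .$$

A quantity has *weight* $k$ if (5) multiplies it by $e^{ikt}$. On such quantities put $D=d+ik\alpha\wedge$. Then $D^2=kF\wedge$, where $F=i\,d\alpha$. Equations (2) yield
$$Da=\bar p\,ab-\mu\,b\bar b+\bar a\bar b,\qquad Db=p\,a\bar a+q\,a\bar b+\mu\,\bar ab. \tag{6}$$
The weights of $a,b,\mu,p,q$ are $1,-2,1,-2,-5$.

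For a function $f$ write $Df=f_1a+f_{\bar1}\bar a+f_2b+f_{\bar2}\bar b$. Similarly, let $F_{1\bar2}$ be the coefficient of $a\bar b$ in $F$, and so on. Put
$$\sigma_1=a\bar ab,\quad \sigma_2=a\bar a\bar b,\quad \sigma_3=ab\bar b,\quad \sigma_4=\bar ab\bar b .$$
From (6) and its conjugate,
$$\begin{gathered}
d(b\bar b)=-d(a\bar a)=\bar p\sigma_1+p\sigma_2+\bar\mu\sigma_3+\mu\sigma_4,\\
D(ab)=-\mu\sigma_1-\sigma_4,\qquad D(\bar a\bar b)=\bar\mu\sigma_2+\sigma_3,\\
D(a\bar b)=-\bar q\sigma_1+\bar p\sigma_3,\qquad D(\bar ab)=q\sigma_2-p\sigma_4 .
\end{gathered}$$
Therefore
$$\begin{aligned}
D^2a={}&-(\overline{p_1}+2\mu\bar p)\sigma_1+(\bar\mu-\mu p)\sigma_2\\
&+(\overline{p_2}-\mu_1-|\mu|^2+1)\sigma_3-(\mu_{\bar1}+\bar p+\mu^2)\sigma_4,\\
D^2b={}&(p_2+\mu_1-|p|^2-|q|^2)\sigma_1+(p_{\bar2}-p^2-q_{\bar1}+\mu q)\sigma_2\\
&+(q\bar p-p\bar\mu-q_2)\sigma_3+(\mu_{\bar2}-2\mu p)\sigma_4 .
\end{aligned}$$
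These must equal, respectively,
$$F\wedge a=F_{\bar12}\sigma_1+F_{\bar1\bar2}\sigma_2+F_{2\bar2}\sigma_3,\qquad -2F\wedge b=-2F_{1\bar1}\sigma_1+2F_{1\bar2}\sigma_3+2F_{\bar1\bar2}\sigma_4 .$$
Comparing coefficients and using $\bar F=-F$, we obtain
$$\mu_{\bar1}=-\bar p-\mu^2,\qquad \mu_{\bar2}=2\bar\mu, \tag{7}$$
$$F_{2\bar2}=\overline{p_2}-\mu_1-|\mu|^2+1,\qquad F_{12}=\bar\mu\bar p-\mu,\qquad F_{1\bar2}=p_1+2\bar\mu p, \tag{8}$$
$$2F_{1\bar1}=|p|^2+|q|^2-p_2-\mu_1,\qquad q_2=q\bar p-p\bar\mu-2F_{1\bar2}. \tag{9}$$

## 3. Proof of Theorem A

If $\nabla\Omega=0$, then $M$ is Kähler. Otherwise we are in the setting of Section 2, and $m=|\mu|^2$ is constant.

### 3.1. The constant $m$ is zero

Suppose $m>0$. Use (5) to make $\mu=\sqrt m$. Then $D\mu=i\mu\alpha$. Put $c=a/\mu$ and $r=\mu q$. Since $\alpha$ is real, (7) determines it:
$$i\alpha=(p+m)c-(\bar p+m)\bar c-2b+2\bar b. \tag{10}$$
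Equations (6) become
$$\begin{aligned}
dc&=-(\bar p+m)\,c\bar c+(\bar p-2)\,cb+2\,c\bar b+\bar c\bar b-b\bar b,\\
db&=mp\,c\bar c+2(p+m)\,cb+r\,c\bar b-(2\bar p+m)\,\bar cb-4\,b\bar b .
\end{aligned}$$
Let $(X,\bar X,Y,\bar Y)$ be the frame dual to $(c,\bar c,b,\bar b)$. For any imaginary 1-form $\chi=Kc-\bar K\bar c+Lb-\bar L\bar b$, it follows that
$$\begin{aligned}
d\chi(Y,\bar Y)&=-\bar YL-Y\bar L-(K+\bar K)-4(L+\bar L),\\
d\chi(X,Y)&=XL-YK+(\bar p-2)K-\bar K+2(p+m)L,\\
d\chi(X,\bar Y)&=-X\bar L-\bar YK+2K+rL+(2p+m)\bar L .
\end{aligned} \tag{11}$$
We apply (11) twice.

**Step 1: $p$ takes values in a circle.** Take $\chi=i\alpha$, so that $K=p+m$, $L=-2$ and $d\chi=F$. By (10),
$$\mu_1=p+m,\qquad p_2=Yp+4p,\qquad \mu p_1=Xp-2(p+m)p .$$
By (8), the three left-hand sides of (11) are therefore
$$\overline{Yp}+4\bar p-p-2m+1,\qquad m(\bar p-1),\qquad Xp-2p^2 .$$
So the three equations read
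$$Yp=15-5p,\qquad Yp=|p|^2-6p-\bar p-6m,\qquad 2r=2p^2-2p-Xp-\bar Yp. \tag{12}$$
Put $z=p-1$. The first two equations give
$$|z|^2=16+6m,\qquad Yz=10-5z. \tag{13}$$

**Step 2: $p$ is locally constant.** Since $|z|$ is a nonzero constant, $\chi=dz/z$ is closed and imaginary. From now on $K$ and $L$ denote its coefficients. Put
$$\varepsilon=\frac{10}{|z|^2}\in\left(0,\tfrac58\right),\qquad \zeta=\frac{10}z=\varepsilon\bar z .$$
Then $d\zeta=-\zeta\chi$ and $d\bar\zeta=\bar\zeta\chi$. By (12) and (13),
$$L=\zeta-5,\qquad r=z\left(p+\tfrac12(\bar L-K)\right).$$
Since $d\chi=0$, equations (11) give the following, where the third has been conjugated:
$$\begin{aligned}
T:=K+\bar K&=40-20\varepsilon+\zeta+\bar\zeta,\\
YK&=(\bar p-2-\zeta)K-\bar K+2(p+m)L,\\
Y\bar K&=(2-\zeta)\bar K+\bar r\bar L+(2\bar p+m)L .
\end{aligned}$$
The first line gives $YT=(\bar\zeta-\zeta)L$. Compare this with the sum of the other two lines, and use $\bar z\bar L=5(2-\bar z)$. The result is
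$$(1-\zeta)T+(2p+2\bar p+3m+\zeta-\bar\zeta)L+(2-\bar z)\left(5\bar p+\tfrac52L-K-\tfrac52\bar K\right)=0. \tag{14}$$

We multiply (14) by $2-z$ and take the real part, which eliminates $\operatorname{Im}K$. Write $z=x+iy$. The quantities needed are
$$\begin{gathered}
T=40-20\varepsilon+2\varepsilon x,\qquad 2p+2\bar p+3m=4x-4+5/\varepsilon,\\
(2-z)(1-\zeta)=12-z-2\zeta,\qquad (2-z)L=5z+2\zeta-20,\\
\zeta-\bar\zeta=-2i\varepsilon y,\qquad \varepsilon y^2=10-\varepsilon x^2,\qquad \operatorname{Re}\left(K+\tfrac52\bar K\right)=\tfrac74T .
\end{gathered}$$
We obtain
$$\begin{aligned}
0={}&\big(12-(1+2\varepsilon)x\big)(40-20\varepsilon+2\varepsilon x)+\left(4x-4+\tfrac5\varepsilon\right)\big((5+2\varepsilon)x-20\big)\\
&+2(5-2\varepsilon)(10-\varepsilon x^2)+\left(4+\tfrac{10}\varepsilon-4x\right)\left((5-\varepsilon)x+35\varepsilon-\tfrac{155}2\right)\\
={}&\left(40\varepsilon^2-188\varepsilon+190+\tfrac{75}\varepsilon\right)x-\left(140\varepsilon-700+\tfrac{875}\varepsilon\right)\\
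={}&\frac{(5-2\varepsilon)^2}{\varepsilon}\big((10\varepsilon+3)x-35\big).
\end{aligned}$$
Since $0<\varepsilon<5/8$, the function $x$ is constant. As $|z|$ is also constant, $z$ is locally constant.

Now the second equation in (13) gives $z=2$, which contradicts the first. Hence $m=0$.

### 3.2. The case $\mu=0$

This case is due to [AAD1]. We include a short proof, which also identifies $J$.

By (7), $p=0$. By (8) and (9),
$$F=\tfrac12|q|^2a\bar a+b\bar b,\qquad q_2=0 .$$
The forms $a\bar a$ and $b\bar b$ are now closed. So $dF=0$ gives $0=(|q|^2)_{\bar2}=\bar q\,q_{\bar2}$.

On the open set where $q\neq0$ we thus have $Dq=q_1a+q_{\bar1}\bar a$. By (6), $D^2q$ has no $b\bar b$ component there. But the $b\bar b$ component of $D^2q=-5qF$ is $-5q$. Hence $q\equiv0$, and
$$da=-i\alpha\wedge a+\bar a\bar b,\qquad db=2i\alpha\wedge b,\qquad i\,d\alpha=b\bar b. \tag{15}$$

On the circle bundle of adapted coframes, the real and imaginary parts of $a,b$, together with $\alpha$, form a coframe. By (15) its structure functions are fixed constants. By Cartan's theorem, any two such bundles are locally related by a diffeomorphism preserving the coframes. The fibres are the leaves of $a=b=0$, so this diffeomorphism descends to a local isomorphism of $(g,\Omega)$.

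Thus all non-Kähler manifolds satisfying the hypotheses of Theorem A are locally isomorphic after rescaling. The homogeneous space $\mathcal K$ is one of them. ∎

**Remark (Fino's Lie algebra).** On a Lie group, choose a left-invariant adapted coframe. Then $i\alpha=Ka-\bar K\bar a+Lb-\bar L\bar b$ with $K,L$ constant. The $a\bar a$ and $b\bar b$ components of the last equation in (15) give $K=0$ and $4|L|^2=1$. By (5) we may take $L=\frac12$, that is, $\alpha=e^4$. For $(f^1,f^2,f^3,f^4)=2(e^3,e^2,e^4,e^1)$, equations (15) become
$$df^1=0,\quad df^2=\tfrac12f^1\wedge f^2,\quad df^3=-f^1\wedge f^3,\quad df^4=-\tfrac12f^1\wedge f^4-f^2\wedge f^3 .$$
This is exactly the metric Lie algebra found in [F].

## 4. Proof of Corollary B

The scalar curvature is constant. Suppose first that $g$ is not Einstein. Then the block $\Lambda^+\to\Lambda^-$ of $\mathcal R$ is nowhere zero, and its kernel is $\Omega^\perp$. So $\pm\Omega$ is determined at each point by the curvature tensor and the orientation.

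It follows that the continuous functions $\langle W^+(\Omega),\Omega\rangle$ and $|W_2^+|$ take at most two values, one for each orientation of the model curvature tensor. They are therefore constant, and Theorem A applies by (1).

Now suppose that $g$ is Einstein. By a theorem of Derdziński [D, §7], a curvature homogeneous Riemannian Einstein four-manifold is locally symmetric. We show that $J$ is Kähler; for compact locally symmetric spaces this is in [MOS].

If $W^+=0$, then Theorem A applies by (1), and $M$ is Kähler because $\mathcal K$ is not Einstein.

Otherwise the parallel tensor $W^+$ has a simple eigenvalue. So locally there is a parallel self-dual form $\omega$ with $|\omega|^2=2$. As for any Kähler metric, $W^+$ acts by $s/6$ on $\omega$ and by $-s/12$ on $\omega^\perp$. Put
$$u=\tfrac12\langle\Omega,\omega\rangle,\qquad \kappa=-s/4,\qquad \Delta=\operatorname{tr}\operatorname{Hess}.$$
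From (1) we get $\Delta u=0$ and $|\nabla\Omega|^2=4\kappa(1-u^2)$. From (3), since $\eta$ has type $(0,1)$, we get
$$|du|^2=\tfrac14(1-u^2)|\nabla\Omega|^2=\kappa(1-u^2)^2 .$$

Suppose $\nabla\Omega\ne0$ at some point. Near that point $\kappa>0$ and $u^2<1$. The function $t=\operatorname{artanh}u$ satisfies $|dt|^2=\kappa$ and $\Delta t=2\kappa u$. Since $\operatorname{Ric}=-\kappa g$, Bochner's formula and the inequality $|\operatorname{Hess}t|^2\ge\frac14(\Delta t)^2$ give
$$0=|\operatorname{Hess}t|^2+2\kappa^2(1-u^2)-\kappa^2\ \ge\ \kappa^2(1-u^2)>0 .$$
This is a contradiction, so $M$ is Kähler. ∎

## 5. Proof of Theorem C

A unimodular Lie algebra with a symplectic form is solvable [C, LM]. Put $\mathfrak n=[\mathfrak g,\mathfrak g]$. Extend $g,\Omega,J,\operatorname{Ric}$ complex multilinearly to $\mathfrak g_{\mathbb C}$. Orthogonality and norms in $\mathfrak g_{\mathbb C}$ refer to the Hermitian product $\langle x,y\rangle=g(x,\bar y)$. The equation $d\Omega=0$ reads
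$$\Omega([x,y],w)+\Omega([y,w],x)+\Omega([w,x],y)=0. \tag{16}$$

The main step compares the Ricci curvature along a complex one-dimensional ideal with the Ricci curvature along its image under $J$. It is a complex version of Milnor's sign rules for central directions and for directions orthogonal to $[\mathfrak g,\mathfrak g]$ [M].

### 5.1. A formula for the Ricci tensor

Let $(f_i)$ be a unitary basis of $\mathfrak g_{\mathbb C}$. The Ricci formula for unimodular groups [B, 7.38] gives
$$\operatorname{Ric}(x,\bar x)=-\tfrac12\|\operatorname{ad}x\|^2-\tfrac12\operatorname{tr}(\operatorname{ad}x\operatorname{ad}\bar x)+\tfrac14\sum_{i,j}|\langle[f_i,f_j],x\rangle|^2,$$
where $\|\cdot\|$ is the Hilbert–Schmidt norm.

Let $x$ be a unit vector, and take $f_1=x$. Let $A_x:x^\perp\to x^\perp$ be $\operatorname{ad}x$ followed by orthogonal projection. The terms $|\langle[x,f_j],x\rangle|^2$ cancel, leaving
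$$\operatorname{Ric}(x,\bar x)=\tfrac14P(x)-\tfrac12Q(x), \tag{17}$$
where
$$P(x)=\sum_{i,j>1}|\langle[f_i,f_j],x\rangle|^2,\qquad Q(x)=\|A_x\|^2+\operatorname{tr}(\operatorname{ad}x\operatorname{ad}\bar x).$$
Clearly $P(x)\ge0$, with equality if and only if $x^\perp$ is a subalgebra.

**Lemma 1.** *We have $Q(x)\ge0$. If $Q(x)=0$, then $A_x$ is normal.*

*Proof.* By Lie's theorem, triangularize the adjoint representation, with diagonal entries $\lambda_j$. The eigenvalues of $\operatorname{ad}\bar x$ are the conjugates of those of $\operatorname{ad}x$. So Cauchy–Schwarz gives
$$|\operatorname{tr}(\operatorname{ad}x\operatorname{ad}\bar x)|=\Big|\sum_j\lambda_j(x)\lambda_j(\bar x)\Big|\le\sum_j|\lambda_j(x)|^2 .$$
The operator $A_x$ represents the map induced by $\operatorname{ad}x$ on $\mathfrak g_{\mathbb C}/\mathbb Cx$. It therefore has the same nonzero eigenvalues as $\operatorname{ad}x$. By Schur's inequality, $\sum_j|\lambda_j(x)|^2\le\|A_x\|^2$, with equality only if $A_x$ is normal. ∎

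### 5.2. Weight vectors

Assume now that the structure is critical. Call a nonzero $u\in\mathfrak n_{\mathbb C}$ a *weight vector* of weight $\lambda$ if $[y,u]=\lambda(y)u$ for all $y\in\mathfrak g_{\mathbb C}$. Every weight vanishes on $\mathfrak n_{\mathbb C}$, as do the $\lambda_j$.

**Lemma 2.** *If $u$ is a weight vector of weight $\lambda$, then $v=J\bar u$ lies in $\mathfrak n_{\mathbb C}$ and is a weight vector of weight $-\lambda$.*

*Proof.* Normalize $|u|=1$. Put
$$\theta=\langle\cdot,v\rangle=\Omega(u,\cdot),\qquad \xi=\langle\cdot,u\rangle=-\Omega(v,\cdot).$$

We have $A_u=0$ and $\lambda_j(u)=0$ for all $j$, so $Q(u)=0$. On the other hand, (16) gives
$$\theta([x,y])=\lambda(y)\theta(x)-\lambda(x)\theta(y). \tag{18}$$
So $v^\perp=\ker\theta$ is a subalgebra, and $P(v)=0$. Criticality and (17) now give
$$0\le\tfrac14P(u)=\operatorname{Ric}(u,\bar u)=\operatorname{Ric}(v,\bar v)=-\tfrac12Q(v)\le0 .$$
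Hence $A_v$ is normal and $u^\perp$ is a subalgebra.

The second fact implies
$$\xi([x,y])=\lambda(x)\xi(y)-\lambda(y)\xi(x), \tag{19}$$
as one checks for $x,y\in u^\perp$ and for $y=u$. In particular $\lambda\ne0$, because $u\in\mathfrak n_{\mathbb C}$ and $\xi(u)=1$.

Define $Ey=[v,y]-\lambda(y)v$. By (16) and (19),
$$\Omega([v,x],y)+\Omega(x,[v,y])=\Omega(v,[x,y])=\Omega(\lambda(x)v,y)+\Omega(x,\lambda(y)v).$$
Thus $E\in\mathfrak{sp}(\mathfrak g_{\mathbb C},\Omega)$, so $\operatorname{tr}E=0$. By unimodularity $\lambda(v)=0$, and therefore $Ev=0$.

Equation (18) then gives $\theta\circ E=0$. So $E=A_v\oplus0$ on $v^\perp\oplus\mathbb Cv$. In particular, $E$ is normal and $\operatorname{im}E=\operatorname{im}E^2$.

Now $\operatorname{im}E\subset\mathfrak n_{\mathbb C}+\mathbb Cv$, while $E(\mathfrak n_{\mathbb C})\subset\mathfrak n_{\mathbb C}$ and $Ev=0$. Hence $\operatorname{im}E=\operatorname{im}E^2\subset\mathfrak n_{\mathbb C}$. Since $\lambda(y)v=[v,y]-Ey$ and $\lambda\neq0$, we conclude that $v\in\mathfrak n_{\mathbb C}$.

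It follows that $\operatorname{ad}v$ is nilpotent. So $A_v$ is both nilpotent and normal, and hence zero. Thus $E=0$, which says $[y,v]=-\lambda(y)v$. ∎

### 5.3. Conditions 1 and 2 are necessary

The span of all weight vectors is stable under conjugation. By Lemma 2 it is also stable under $J$. So it is the complexification of a $J$-invariant ideal $U\subset\mathfrak n$, and $[\mathfrak n,U]=0$.

Let $\mathfrak h=U^\perp$. This is also the $\Omega$-orthogonal complement of the ideal $U$, so it is a subalgebra by (16). The subspace $[\mathfrak h,\mathfrak h]\subset\mathfrak n$ commutes with $U$ and is normalized by $\mathfrak h$. It is therefore an ideal of $\mathfrak g$.

If this ideal were nonzero, Lie's theorem would give a weight vector in its complexification. That vector would lie in $\mathfrak h_{\mathbb C}\cap U_{\mathbb C}=0$. Hence $\mathfrak h$ is abelian. It follows that $U=\mathfrak n=V$ and $\mathfrak h=\mathfrak b$, which proves condition 1.

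For each weight vector $u$, we showed that $u^\perp$ is a subalgebra. It contains $\mathfrak b_{\mathbb C}$, so $u^\perp\cap V_{\mathbb C}$ is invariant under $\operatorname{ad}\mathfrak b$. Repeated use of Lie's theorem now gives a unitary basis of $V_{\mathbb C}$ consisting of weight vectors. This proves condition 2.

### 5.4. The normal form, condition 3 and the converse

Consider any left-invariant almost Kähler structure satisfying conditions 1 and 2. By (16), each $\operatorname{ad}z|_V$ with $z\in\mathfrak b$ lies in $\mathfrak{sp}(V)$. So does its symmetric part $S(z)$, which therefore anticommutes with $J$.

The operators $\operatorname{ad}z|_V$ are normal and commute, so all their symmetric and skew parts commute. In particular, $V$ has an orthonormal basis $e_j,Je_j$ with
$$S(z)e_j=-h_j(z)e_j,\qquad S(z)Je_j=h_j(z)Je_j,$$
for some real linear forms $h_j$ on $\mathfrak b$.

In coordinates $(w,z)$ on $G=V\rtimes\mathfrak b$, the Maurer–Cartan form is $(e^{-\operatorname{ad}z}dw,\,dz)$. Hence $\Omega$ has constant coefficients, and
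$$g=|dz|^2+|e^{-S(z)}dw|^2 .$$
Absorb the planes with $h_j=0$ into the factor $\mathbb C^k$, and write the remaining $h_j$ as $\operatorname{Re}\ell_j$. This identifies $G$ with $M(\ell)$ as an almost Kähler manifold. Conversely, each $M(\ell)$ arises from the unimodular group with $\operatorname{ad}z|_V=S(z)$.

We compute the Ricci tensor on this last group. The isometric automorphism $w\mapsto-w$ gives $\operatorname{Ric}(\mathfrak b,V)=0$. The formula of §5.1 gives $\operatorname{Ric}|_V=0$ and
$$\operatorname{Ric}(z,z)=-\operatorname{tr}S(z)^2=-2\sum_jh_j(z)^2=-\sum_j|\ell_j(z)|^2-\operatorname{Re}\sum_j\ell_j(z)^2 .$$
Thus, given conditions 1 and 2, criticality is equivalent to condition 3, and also to $\sum_j\ell_j^2=0$.

The $(1,0)$-form $\psi_j=e^{h_j}dx_j+ie^{-h_j}dy_j$ satisfies $d\psi_j=dh_j\wedge\bar\psi_j$. This has a nonzero $(0,2)$-part, so $J$ is not integrable when $l>0$. For $l=0$ we get flat $\mathbb C^k$.

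It remains to prove uniqueness. The image of the Ricci endomorphism is the span of the gradients $\nabla h_j$. For $z$ in this span, the Jacobi operator of $z$ vanishes on $\mathbb C^k$ and acts by $-h_j(z)^2$ on $\partial_{x_j}$ and $\partial_{y_j}$. Its characteristic polynomial is therefore
$$t^{2k}\prod_j\big(t+h_j(z)^2\big)^2 .$$
By unique factorization, the curvature determines $l$ and the vectors $\nabla h_j$, up to order and sign.

An isomorphism $M(\ell)\to M(\ell')$ thus induces a unitary map between the complex spans of these vectors, matching them up to order and sign. This map extends to an element of $U(k)$. Conversely, data that agree up to $U(k)$, permutations and signs give isomorphic manifolds; a change of sign is realized by $(x_j,y_j)\mapsto(y_j,-x_j)$. ∎
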